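\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Sw}{\mathsf{Sw}}
\newcommand{\Alg}{\mathbf{Alg}_R}
\newcommand{\Coalg}{\mathbf{Coalg}_R}
\newcommand{\Bialg}{\mathbf{Bialg}_R}
\newcommand{\Hopf}{\mathbf{Hopf}_R}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{The Sweedler dual by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Porst and Street proved that, over a hereditary noetherian ring, Sweedler's finite dual is left
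adjoint to the dual algebra functor, preserves Hopf algebras and yields a dual adjunction on
bialgebras. We give a short elementary proof of their full theorem. One interpolation formula
produces the comultiplication, its universal property and the compatibility with tensor products.
The assertions on bialgebras and Hopf algebras follow from the universal property alone.
As a result their dual adjunction on Hopf algebras, obtained for absolutely flat noetherian rings,
exists over every commutative ring.
\end{abstract}

\section*{Introduction}

Let $R$ be a commutative unital ring. Convolution makes the linear dual $C^\ast$ of an
$R$-coalgebra an algebra. Over a field the functor $C\mapsto C^\ast$ has a left adjoint, which sends
an algebra $A$ to the space $A^\circ$ of linear forms vanishing on some cofinite ideal
\cite{Sweedler}. Over an arbitrary ring a left adjoint $\Sw$ still exists \cite{Porst}, but it comes
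without such a description.

Chen and Nichols \cite{CN} made $A^\circ$ a coalgebra over Dedekind domains. Abuhlail,
G\'omez-Torrecillas and Wisbauer \cite{AGW} did so for noetherian $R$ whenever $A^\circ$ is pure in
the module $R^A$ of all functions on $A$, and showed that this is automatic if $R$ is also
hereditary. Both papers treat Hopf algebras as well. The main theorem of Porst and Street
\cite[Section 4]{PS} contains these results, identifies $A^\circ$ with $\Sw A$ in the hereditary
case, and adds dual adjunctions on bialgebras and, for absolutely flat $R$, on Hopf algebras.

Their proof takes the comultiplication from \cite{AGW}. One embeds $R^A\ot R^A$ in $R^{A\times A}$,
places the function $f(ab)$ in both $A^\circ\ot R^A$ and $R^A\ot A^\circ$, and computes the
intersection of these modules by purity. Adjointness is then derived from a lifting criterion for
monoidal functors. The dual adjunctions rest on local presentability, the Special Adjoint Functor
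Theorem and the reflectivity of Hopf algebras among bialgebras.

Our aim is to prove the whole theorem (Theorem \ref{thm:main} below) without any of these tools.
We use two observations.
\begin{enumerate}
\item Purity, read as a statement about linear equations, gives an interpolation formula
$f=\sum_j f(x_j)u_j$. The comultiplication can then be written down:
$\Delta f=\sum_j u_j\ot f(x_j\,\cdot\,)$. The same formula proves all the injectivity and
surjectivity statements that are needed.
\item Once $A^\circ$ has its universal property, one need not check that it is closed under
convolution or under the transpose of an antipode. The universal property supplies these maps.
It also supplies the antipode equations, because their error terms span a coideal, which it forces
to vanish.
\end{enumerate}

Several ingredients have precedents. Over a field, interpolation is the classical approach to
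representative functions \cite[Chapter I]{Hoch}. Over a ring it is a local dual basis in the sense
of Zimmermann-Huisgen \cite{ZH} and Garfinkel \cite{Gar}, whose relation to purity in $R^A$ is known
(see \cite[Proposition 2.12]{Ab1}). Abuhlail brought local projectivity to bear on finite duals
through the $\alpha$-condition, and his \cite[Theorem 4.16]{Ab2}, which builds on \cite{AGW}, already
gives self-adjointness for hereditary noetherian rings. Self-adjointness on bialgebras in general is
a case of a theorem of Goyvaerts and Vercruysse \cite[Theorem 2.7]{GV}, and our argument for it is
the usual one with bialgebra pairings. Tensor products of finite duals are studied in
\cite[Section 4]{AGL}. The coideal computation is of the kind used to construct free Hopf algebras
\cite{Tak}. What we contribute is the direct derivation of the theorem from these two observations,
and the use of the coideal to show that $\Sw$ always preserves Hopf algebras. To our knowledge the
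latter was known only under additional hypotheses: injectivity of $\Sw H\to H^\ast$
\cite[Proposition 31]{PS}, or cocommutativity of $H$, or the fundamental theorem of comodules
\cite{HLV}.

Section \ref{sec:prelim} fixes terminology. Section \ref{sec:formal} draws the consequences of the
universal property, over any ring. Section \ref{sec:con} constructs the universal coalgebra over a
noetherian ring, and Section \ref{sec:main} combines the two.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pairings}

Tensor products are taken over $R$, and we write $\Delta c=c_1\ot c_2$ with summation understood.
A \emph{pairing} of a coalgebra $C$ with an algebra $A$ is a bilinear map
$\beta\colon C\times A\to R$ such that
\[
\beta(c,ab)=\beta(c_1,a)\,\beta(c_2,b),\qquad \beta(c,1)=\eps(c).
\]
This is the same as an algebra morphism $A\to C^\ast$. Pairings can be composed with coalgebra
morphisms in the first variable and with algebra morphisms in the second. The product of pairings
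of $C$ with $A$ and of $C'$ with $A'$ is a pairing of $C\ot C'$ with $A\ot A'$.

\begin{Definition}\label{def:sw}
A \emph{Sweedler dual} of an algebra $A$ is a coalgebra $\Sw A$, together with a pairing
$\pr{-}{-}$ of $\Sw A$ with $A$, having the following property. For every pairing $\beta$ of a
coalgebra $C$ with $A$ there is exactly one coalgebra morphism $\beta^\sharp\colon C\to\Sw A$ with
$\pr{\beta^\sharp c}{a}=\beta(c,a)$.
\end{Definition}

In particular, two coalgebra morphisms into $\Sw A$ are equal if they induce the same pairing with
$A$. We refer to this as \emph{uniqueness}.

The definition says that $\Alg(A,C^\ast)\cong\Coalg(C,\Sw A)$ naturally in $C$. Hence the dual
algebra functor $\Coalg^\op\to\Alg$ has a left adjoint precisely when every algebra has a Sweedler
dual. The left adjoint is then $\Sw$, and it acts on a morphism $g$ by
$\pr{(\Sw g)x}{a}=\pr{x}{ga}$.

\subsection{Standard facts}

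We use the following textbook facts.
\begin{enumerate}
\item A submodule $P\subset N$ is pure if and only if every finite system
$\sum_j r_{ij}u_j=p_i$, with $r_{ij}\in R$ and $p_i\in P$, that is solvable in $N$ is solvable in
$P$ \cite[4.89]{Lam}.
\item If $R$ is hereditary, that is, if its ideals are projective, then every submodule of $R^n$ is
projective \cite[2.24]{Lam}. Dedekind domains are hereditary and noetherian. Absolutely flat
noetherian rings are hereditary, since their ideals are generated by idempotents.
\item A submodule $J$ of a coalgebra $C$ is a \emph{coideal} if $\eps(J)=0$ and $\Delta(J)$ lies in
the sum of the images of $J\ot C$ and $C\ot J$. Then $C/J$ is a quotient coalgebra of $C$.
\item An antipode $S$ satisfies $S(ab)=S(b)S(a)$ and $S(1)=1$. The category $\Hopf$ is a full
subcategory of $\Bialg$.
\end{enumerate}

\section{Consequences of the universal property}\label{sec:formal}

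In this section $R$ is any commutative ring.

\subsection{Bialgebras}

For bialgebras $K$ and $H$, a \emph{bialgebra pairing} is a pairing $\beta$ of the coalgebra $K$ with
the algebra $H$ that also satisfies
\begin{equation}\label{eq:bipair}
\beta(xy,h)=\beta(x,h_1)\,\beta(y,h_2),\qquad \beta(1,h)=\eps(h).
\end{equation}
This notion is symmetric in $K$ and $H$.

\begin{Proposition}\label{prop:bialg}
Let $H$ be a bialgebra whose underlying algebra has a Sweedler dual $B$. Then $B$ is a bialgebra in
such a way that $\pr{-}{-}$ is a bialgebra pairing. For any bialgebra $K$, the bialgebra morphisms
$K\to B$ are the maps $\beta^\sharp$ with $\beta$ a bialgebra pairing.
\end{Proposition}

\begin{proof}
As $\Delta$ and $\eps$ are algebra morphisms, $(x\ot y,h)\mapsto\pr{x}{h_1}\pr{y}{h_2}$ and
$(r,h)\mapsto r\eps(h)$ are pairings of $B\ot B$ and of $R$ with $H$. They define coalgebra morphisms
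$B\ot B\to B$ and $R\to B$, which we take as multiplication and unit. Both $(xy)z$ and $x(yz)$ pair
with $h$ to $\pr{x}{h_1}\pr{y}{h_2}\pr{z}{h_3}$, and both $1x$ and $x1$ pair with $h$ to $\pr{x}{h}$.
So associativity and the unit laws hold by uniqueness.

Let $\beta$ be a pairing of $K$ with $H$. The maps $x\ot y\mapsto\beta^\sharp(xy)$ and
$x\ot y\mapsto\beta^\sharp(x)\beta^\sharp(y)$ are coalgebra morphisms $K\ot K\to B$. By uniqueness
they agree exactly when the first equation of \eqref{eq:bipair} holds. In the same way
$\beta^\sharp(1)=1$ exactly when the second holds.
\end{proof}

\subsection{Antipodes}

\begin{Proposition}\label{prop:hopf}
If, in Proposition \ref{prop:bialg}, $H$ has an antipode $S$, then $B$ has an antipode $T$, and
$\pr{Tx}{h}=\pr{x}{Sh}$.
\end{Proposition}

\begin{proof}
Since $S$ reverses products, $(x,h)\mapsto\pr{x}{Sh}$ is a pairing of the co-opposite coalgebra of
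$B$ with $H$. It defines $T\colon B\to B$ with $\Delta Tx=Tx_2\ot Tx_1$ and $\eps T=\eps$. Put
\[
L(x)=x_1T(x_2)-\eps(x)1,\qquad L'(x)=T(x_1)x_2-\eps(x)1,\qquad J=L(B)+L'(B).
\]
We must show that $J=0$. We have $\pr{L(x)}{h}=\pr{x}{h_1S(h_2)}-\eps(x)\eps(h)=0$, and likewise for
$L'$. Thus $\pr{J}{H}=0$. Moreover $\eps(J)=0$, and
\begin{align*}
\Delta L(x)&=x_1T(x_4)\ot x_2T(x_3)-\eps(x)1\ot 1=x_1T(x_3)\ot L(x_2)+L(x)\ot 1,\\
\Delta L'(x)&=T(x_2)x_3\ot T(x_1)x_4-\eps(x)1\ot 1=L'(x_2)\ot T(x_1)x_3+1\ot L'(x).
\end{align*}
So $J$ is a coideal, and $\pr{-}{-}$ descends to a pairing $\beta$ of the coalgebra $B/J$ with $H$.
By uniqueness the composite $B\to B/J\xrightarrow{\beta^\sharp}B$ is the identity. Hence $J=0$.
\end{proof}

\subsection{The dual adjunctions}

\begin{Corollary}\label{cor:formal}
Suppose that every $R$-algebra has a Sweedler dual.
\begin{enumerate}
\item The left adjoint $\Sw\colon\Alg\to\Coalg^\op$ is opmonoidal, by means of the isomorphism
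$\phi\colon R\to\Sw R$ and the coalgebra morphisms
\[
\Phi\colon\Sw A\ot\Sw A'\to\Sw(A\ot A'),\qquad
\pr{\Phi(x\ot x')}{a\ot a'}=\pr{x}{a}\pr{x'}{a'}.
\]
\item It induces a functor $\Bialg\to\Bialg^\op$, which restricts to $\Hopf\to\Hopf^\op$.
\item Each of these two functors has a right adjoint, again given by $\Sw$.
\end{enumerate}
\end{Corollary}

\begin{proof}
1. The only pairing of a coalgebra $C$ with $R$ is $(c,r)\mapsto\eps(c)r$, and $\eps$ is the only
coalgebra morphism $C\to R$. So $R$ is its own Sweedler dual, which gives $\phi$. The map $\Phi$ is
defined by the product pairing; in other words, it is the mate of the canonical map
$C^\ast\ot C'^\ast\to(C\ot C')^\ast$. Naturality, associativity and the unit laws hold by uniqueness.
For instance, both sides of the associativity law induce the pairing
$\pr{x}{a}\pr{x'}{a'}\pr{x''}{a''}$.

2. On objects, apply Propositions \ref{prop:bialg} and \ref{prop:hopf}. The multiplication and unit
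defined there are $\Sw(\Delta)\circ\Phi$ and $\Sw(\eps)\circ\phi$, by uniqueness. If $g$ is a
bialgebra morphism, then $(x,h)\mapsto\pr{x}{gh}$ is a bialgebra pairing, so $\Sw g$ is a bialgebra
morphism.

3. By Proposition \ref{prop:bialg} and symmetry,
\[
\Bialg(K,\Sw H)\;\cong\;\{\text{bialgebra pairings of $K$ and $H$}\}\;\cong\;\Bialg(H,\Sw K).
\]
Here $u$ corresponds to $v$ when $\pr{ux}{h}=\pr{vh}{x}$, so the bijection is natural in $H$ and $K$.
By 2 it restricts to the full subcategory $\Hopf$.
\end{proof}

\section{Constructing the Sweedler dual}\label{sec:con}

In this section $R$ is noetherian and $A$ is an $R$-algebra. A two-sided ideal $I$ of $A$ is
\emph{cofinite} if $A/I$ is a finitely generated $R$-module. Put
\[
I^\perp=\{f\in A^\ast\mid f(I)=0\},\qquad A^\circ=\bigcup_{I\text{ cofinite}}I^\perp .
\]
Submodules of finitely generated modules are finitely generated. Hence finite intersections of
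cofinite ideals are cofinite, and so are preimages of cofinite ideals under algebra morphisms.
In particular $A^\circ$ is a submodule of $R^A$, and each finite subset of it lies in a single
$I^\perp$. It consists of the forms that factor through an algebra morphism into a module-finite
algebra, so it is the module $A^\circ$ of \cite{PS}.

\subsection{Interpolation}

\begin{Lemma}\label{lem:int}
The following conditions are equivalent, and they hold if $R$ is hereditary.
\begin{enumerate}
\item[(i)] $A^\circ$ is pure in $R^A$.
\item[(ii)] For each cofinite ideal $I$ there are $x_1,\dots,x_k\in A$ and
$u_1,\dots,u_k\in A^\circ$ such that
\begin{equation}\label{eq:int}
f=\sum_j f(x_j)\,u_j\qquad\text{for all }f\in I^\perp .
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Given $I$, let $x_1,\dots,x_k$ generate the module $A$ modulo $I$. Evaluation at the $x_j$ embeds
$I^\perp$ in $R^k$, so $I^\perp$ has finitely many generators $f_1,\dots,f_n$. To obtain
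\eqref{eq:int} it suffices to solve in $A^\circ$ the finite system
\[
f_i=\sum_j f_i(x_j)\,u_j\qquad(i=1,\dots,n).
\]
It has a solution in $R^A$: for each $a\in A$ choose scalars $u_j(a)$ with
$a\equiv\sum_j u_j(a)x_j$ modulo $I$. Thus (i) implies (ii).

If $R$ is hereditary, the image $V$ of $F=(f_1,\dots,f_n)\colon A\to R^n$ is projective. So the
surjection $R^k\to V$, $e_j\mapsto F(x_j)$, has a linear section $(s_1,\dots,s_k)$. The forms
$u_j=s_j\circ F$ lie in $I^\perp$ and solve the system.

Finally assume (ii). The right-hand sides of any finite linear system over $A^\circ$ lie in some
$I^\perp$. The linear map $R^A\to A^\circ$, $g\mapsto\sum_j g(x_j)u_j$, fixes them, and so carries a
solution in $R^A$ to a solution in $A^\circ$. This gives (i).
\end{proof}

Let $M$ be a module and $t=\sum_i f_i\ot y_i\in A^\circ\ot M$. We call
$t(a)=\sum_i f_i(a)y_i\in M$ the \emph{value} of $t$ at $a\in A$. If $A^\circ$ is pure, then
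\eqref{eq:int}, for an ideal on which all the $f_i$ vanish, gives
\begin{equation}\label{eq:val}
t=\sum_j u_j\ot t(x_j).
\end{equation}
So $t$ vanishes if all its values do. Applying this repeatedly, we see that elements of
$A^\circ\ot A^\circ$ and of $A^\circ\ot A^\circ\ot A^\circ$ are determined by their values on
$A\times A$ and on $A\times A\times A$.

\subsection{The comultiplication and its universal property}

\begin{Proposition}\label{prop:dual}
Let $A^\circ$ be pure in $R^A$. Then $A^\circ$ carries a unique coalgebra structure $A^\bullet$ with
\[
(\Delta f)(a,b)=f(ab),\qquad \eps(f)=f(1).
\]
With the pairing $\pr{f}{a}=f(a)$ it is a Sweedler dual of $A$.
\end{Proposition}

\begin{proof}
Let $f\in I^\perp$ with $I$ cofinite. The translates $f(\,\cdot\,b)$ and $f(a\,\cdot\,)$ lie in
$I^\perp$ too. Applied to $f(\,\cdot\,b)$, formula \eqref{eq:int} reads
$f(ab)=\sum_j u_j(a)f(x_jb)$. Therefore
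\[
\Delta f=\sum_j u_j\ot f(x_j\,\cdot\,)\in A^\circ\ot A^\circ
\]
has the required values. Since values determine a tensor, $\Delta f$ is independent of the choices
and linear in $f$. Both $(\Delta\ot\id)\Delta f$ and $(\id\ot\Delta)\Delta f$ take the value $f(abc)$
at $(a,b,c)$, so they are equal. The counit laws say that $f(1a)=f(a)=f(a1)$. Evaluation is a pairing
by the definition of $\Delta$ and $\eps$.

Now let $\beta$ be a pairing of a coalgebra $C$ with $A$. The only candidate for $\beta^\sharp c$ is
the form $\beta(c,\,\cdot\,)$. To see that it lies in $A^\circ$, write
$(\Delta\ot\id)\Delta c=\sum_{i=1}^n p_i\ot q_i\ot r_i$, so that
\[
\beta(c,xay)=\sum_i\beta(p_i,x)\,\beta(q_i,a)\,\beta(r_i,y)\qquad(x,a,y\in A).
\]
The ideal $I=\{a\mid\beta(c,AaA)=0\}$ thus contains the kernel of the map $A\to R^n$,
$a\mapsto(\beta(q_i,a))_i$. So $I$ is cofinite, and $\beta(c,\,\cdot\,)\in I^\perp$.

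Finally, $\Delta\beta^\sharp c$ and $\beta^\sharp c_1\ot\beta^\sharp c_2$ both take the value
$\beta(c,ab)$ at $(a,b)$, and $\eps(\beta^\sharp c)=\beta(c,1)=\eps(c)$. Hence $\beta^\sharp$ is a
coalgebra morphism.
\end{proof}

\subsection{Tensor products}

If $R$ is hereditary, Lemma \ref{lem:int} and Proposition \ref{prop:dual} give $\Sw A=A^\bullet$ for
every $A$. The map $\Phi$ of Corollary \ref{cor:formal} then sends $t$ to the form
$a\ot a'\mapsto t(a,a')$.

\begin{Lemma}\label{lem:strong}
If $R$ is hereditary, then $\Phi\colon A^\circ\ot A'^\circ\to(A\ot A')^\circ$ is bijective.
\end{Lemma}

\begin{proof}
Injectivity follows from \eqref{eq:val} with $M=A'^\circ$. Let $f\in(A\ot A')^\circ$ vanish on a
cofinite ideal. The preimages $I$ and $I'$ of this ideal under $a\mapsto a\ot1$ and
$a'\mapsto 1\ot a'$ are cofinite. As $a\ot a'=(a\ot 1)(1\ot a')$, we have
$f(\,\cdot\,\ot a')\in I^\perp$ and $f(a\ot\,\cdot\,)\in I'^\perp$ for all $a,a'$. By \eqref{eq:int},
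$f(a\ot a')=\sum_j u_j(a)f(x_j\ot a')$. That is,
$f=\Phi\bigl(\sum_j u_j\ot f(x_j\ot\,\cdot\,)\bigr)$.
\end{proof}

\section{The theorem of Porst and Street}\label{sec:main}

The following is the main theorem of \cite{PS}. There, statement 3 is asserted for Dedekind domains
only, and statement 4 for absolutely flat rings only.

\begin{Theorem}\label{thm:main}
Let $R$ be a commutative noetherian ring.
\begin{enumerate}
\item Let $A$ be an $R$-algebra for which $A^\circ$ is pure in $R^A$.
\begin{enumerate}
\item The transposes of the multiplication and unit of $A$ make $A^\circ$ a coalgebra $A^\bullet$.
\item If $A$ underlies a Hopf algebra with antipode $S$, then so does $A^\bullet$, with the
convolution product and the antipode $f\mapsto f\circ S$.
\end{enumerate}
\item If $R$ is hereditary, then $A\mapsto A^\bullet$, acting on morphisms by transposition, is a
functor $\Alg\to\Coalg^\op$ with the following properties.
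\begin{enumerate}
\item It is the left adjoint $\Sw$ of the dual algebra functor.
\item It is opmonoidal and induces functors $\Bialg\to\Bialg^\op$ and $\Hopf\to\Hopf^\op$.
\item The functor $\Bialg\to\Bialg^\op$ has a right adjoint, so there is a dual adjunction on
$\Bialg$.
\end{enumerate}
\item If $R$ is hereditary, for example a Dedekind domain, then $\Sw$ is strong opmonoidal.
\item If $R$ is hereditary, for example absolutely flat, then the dual adjunction of 2(c) restricts
to $\Hopf$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Proposition \ref{prop:dual} gives 1(a) and shows that $A^\bullet$ is a Sweedler dual of $A$. So
Propositions \ref{prop:bialg} and \ref{prop:hopf} give 1(b). If $R$ is hereditary, this applies to
every $A$ by Lemma \ref{lem:int}. Statements 2 and 4 now follow from Corollary \ref{cor:formal}, and
statement 3 from Lemma \ref{lem:strong}.
\end{proof}

Porst and Street also obtain the dual adjunction on $\Bialg$ over arbitrary rings. Their starting
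point is the theorem of \cite{Porst} that, \emph{for every commutative ring $R$, the dual algebra
functor $\Coalg^\op\to\Alg$ has a left adjoint}. We have not used this result so far. It says that the
hypothesis of Corollary \ref{cor:formal} always holds, and so we obtain:

\begin{Theorem}\label{thm:all}
For every commutative ring $R$, the left adjoint $\Sw$ of the dual algebra functor sends bialgebras
to bialgebras and Hopf algebras to Hopf algebras. It induces dual adjunctions on both $\Bialg$ and
$\Hopf$, in which it is its own adjoint. \qed
\end{Theorem}

\section*{Concluding remarks}

\subsection*{The injectivity hypothesis}
The introduction of \cite{PS} states, without an example, that $\Sw$ does not preserve Hopf algebras
in general. Theorem \ref{thm:all} shows that there is no such example. The proof of
\cite[Proposition 31]{PS} checks the antipode equations after applying the map $\Sw H\to H^\ast$, and
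therefore assumes that this map is injective. The proof of Proposition \ref{prop:hopf} needs only
that its kernel contains no non-zero coideal, which is always true.

\subsection*{Scope}
We have worked with modules throughout. The auxiliary results of \cite{PS} on functors between
arbitrary monoidal categories are neither used nor reproved here.

\begin{thebibliography}{99}

\bibitem{Ab1} J.~Y. Abuhlail, On the linear weak topology and dual pairings over rings,
arXiv:math/0306356.

\bibitem{Ab2} J.~Y. Abuhlail, Hopf pairings and (co)induction functors over commutative rings,
arXiv:math/0307145.

\bibitem{AGL} J.~Y. Abuhlail, J. G\'omez-Torrecillas and F.~J. Lobillo, Duality and rational modules
in Hopf algebras over commutative rings, J. Algebra 240 (2001), 165--184.

\bibitem{AGW} J.~Y. Abuhlail, J. G\'omez-Torrecillas and R. Wisbauer, Dual coalgebras of algebras
over commutative rings, J. Pure Appl. Algebra 153 (2000), 107--120.

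\bibitem{CN} C.-Y. Chen and W.~D. Nichols, A duality theorem for Hopf module algebras over Dedekind
rings, Comm. Algebra 18 (1990), 3209--3221.

\bibitem{Gar} G.~S. Garfinkel, Universally torsionless and trace modules, Trans. Amer. Math. Soc.
215 (1976), 119--144.

\bibitem{GV} I. Goyvaerts and J. Vercruysse, On the duality of generalized Lie and Hopf algebras,
Adv. Math. 258 (2014), 154--190; corrected version arXiv:1305.7447.

\bibitem{Hoch} G.~P. Hochschild, \emph{Basic Theory of Algebraic Groups and Lie Algebras},
Springer, 1981.

\bibitem{HLV} M. Hyland, I. L\'opez Franco and C. Vasilakopoulou, Hopf measuring comonoids and
enrichment, Proc. London Math. Soc. 115 (2017), 1118--1148; arXiv:1509.07632.

\bibitem{Lam} T.~Y. Lam, \emph{Lectures on Modules and Rings}, Springer, 1999.

\bibitem{Porst} H.-E. Porst, Dual adjunctions between algebras and coalgebras, Arab. J. Sci. Eng.
33 (2008), 407--411.

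\bibitem{PS} H.-E. Porst and R. Street, Generalizations of the Sweedler dual, Appl. Categ.
Structures 24 (2016), 619--647; arXiv:1510.01797.

\bibitem{Sweedler} M.~E. Sweedler, \emph{Hopf Algebras}, Benjamin, 1969.

\bibitem{Tak} M. Takeuchi, Free Hopf algebras generated by coalgebras, J. Math. Soc. Japan 23
(1971), 561--582.

\bibitem{ZH} B. Zimmermann-Huisgen, Pure submodules of direct products of free modules, Math. Ann.
224 (1976), 233--245.

\end{thebibliography}
\end{document}
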